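\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hX}{\widehat{\mathcal X}}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
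\newcommand{\fc}{\mathfrak c}
\newcommand{\pa}{\partial}

\title{On the holomorphic normalization of resonant Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a singular holomorphic Poisson structure has a holomorphic normal form with respect to any Diophantine family of diagonal vector fields that belongs formally to the module generated by its Hamiltonian fields. The linear part is arbitrary. This extends Stolovitch's theorem on linear parts $\C^p\ltimes\C^n$, removes its five auxiliary hypotheses and leads to a simpler normal form. We also show that formal and holomorphic equivalence coincide for a class of structures that contains all the Diophantine linear models $\C^p\ltimes\C^n$, whatever their resonances.
\end{abstract}

\section{Introduction}

A germ of holomorphic {\bf Poisson structure} on $(\C^N,0)$ is a bivector field $P$ whose bracket $\{f,g\}=P(df,dg)$ satisfies the Jacobi identity. Equivalently, the Schouten bracket $[P,P]$ is zero. For a $1$-form $\xi$ we put $P^\sharp\xi=P(\cdot,\xi)$, so that the Hamiltonian field of $f$ is
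$$X_f=P^\sharp df=\sum_i\{z_i,f\}\,\pa_{z_i}.$$
Weinstein's splitting theorem \cite{W} reduces the local classification to the case $P(0)=0$. The linear part of $P$ is then a Lie algebra. If it is semisimple, $P$ is holomorphically linearizable (Conn \cite{C}). In general a Levi factor can be linearized (Zung \cite{Z2}).

Resonances and small divisors appear for the solvable algebras $\C^p\ltimes\C^n$, where $\C^p$ acts diagonally. Dufour and Zhitomirskii \cite{DZ} treated the non-resonant case with $p=1$. Stolovitch \cite{S2} obtained a holomorphic normal form for every $p$, allowing some resonances. He assumes a Diophantine condition, the formal complete integrability of the Hamiltonian fields of $p$ given holomorphic coordinates, and five further hypotheses (H), recalled in Section \ref{setting}. Later Lohrmann proved a convergence theorem for structures with zero $1$-jet \cite{L1}, and classified certain structures whose normalizing series generally diverge \cite{L2}.

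Our starting point is the main theorem of \cite{S2}. We remove the hypotheses (H) and the restriction on the linear part. We also replace complete integrability by a weaker condition that depends only on the formal class of $P$. Instead of normalizing chosen Hamiltonian fields, we normalize the module that all of them generate, and then correct the symplectic form of the leaves.

The first step combines the Grauert--Hironaka division \cite{G} with Bruno's doubling of orders \cite{B} (see \cite{MP} for a recent use of that scheme). The second uses Moser's path method and gauge transformations \cite{SW}, much as Vallejo and Vorobiev \cite{VV} average Poisson structures over compact groups. Viewing a normal form as a convergent torus action is Zung's approach \cite{Z1}.

\subsection{Notation}

We write $\cO$ and $\hO$ for the rings of convergent and formal series in $z\in\C^N$, and $\mathfrak m$ for the maximal ideal. The modules of vector fields are $\cX$ and $\hX$, and $\hX^m$ consists of the formal fields of order at least $m$. For a submodule $\cF\subset\cX$ we put $\hF=\hO\cF$. We use three standard facts: submodules of $\hX$ are $\mathfrak m$-adically closed, $\hF\cap\cX=\cF$, and completion of finitely generated modules commutes with kernels. A submodule is {\bf involutive} if it is closed under the Lie bracket.

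For $V\in\hX^2$, $e^V$ is the exponential of the Lie derivative $L_V$, that is, the pull-back by the time-one flow of $V$. Every formal diffeomorphism $\mathrm{id}+O(|z|^m)$, $m\ge2$, is such a flow with $V\in\hX^m$.

\subsection{Normal forms of vector fields}

Let $\fs$ be the space spanned by linearly independent diagonal fields
$$S_k=\sum_i\lambda_{k,i}\,z_i\pa_{z_i},\qquad 1\le k\le p.$$
Put $\lambda_i=(\lambda_{1,i},\dots,\lambda_{p,i})\in\C^p$ and $(Q,\lambda)=\sum q_i\lambda_i$. A tensor $T$ has {\bf weight} $\gamma\in\C^p$ if $L_{S_k}T=\gamma_kT$ for all $k$. It is {\bf invariant} if it has weight $0$. Grouping monomials gives a decomposition $T=\sum T_\gamma$, and each $T_\gamma$ converges if $T$ does. With the sup norm on $\C^p$, set
$$\omega_j=\min\Big(\{1\}\cup\big\{|(Q,\lambda)-\lambda_i|\neq0\ :\ Q\in\N^N,\ 2\le|Q|\le2^j,\ 1\le i\le N\big\}\Big).$$
As in \cite{S1,S2}, $\fs$ is {\bf Diophantine} if $-\sum_j2^{-j}\log\omega_j<\infty$. For $p=1$ this is Bruno's condition. It is unaffected by a change of basis of $\fs$ or by adding variables of weight zero.

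A family of fields with linear parts $S_k$ is {\bf formally completely integrable} if a formal diffeomorphism tangent to the identity takes it to a family $\sum_l\hat a_{k,l}S_l$ with $\hat a_{k,l}\in\hO$. Unlike \cite{S1}, we require neither that the fields commute nor that the $\hat a_{k,l}$ be invariant.

\subsection{Normal forms of Poisson brackets}

We say that $P$ is in {\bf normal form} with respect to $\fs$ if it is invariant. This means that $\{z_i,z_j\}$ contains only monomials $z^Q$ with $(Q,\lambda)=\lambda_i+\lambda_j$. Let
$$\cF_P=\sum_i\cO\,X_{z_i}$$
be the image of $P^\sharp$. This module is involutive. The symplectic form $\Omega$ of the leaves is given by $\Omega(P^\sharp\xi,Y)=\xi(Y)$. In particular $\Omega(Y,Y')\in\cO$ for $Y,Y'\in\cF_P$.

\section{Setting and first reductions}\label{setting}

We often use coordinates $z=(x,y)\in\C^n\times\C^p$ in which $\fs$ acts on $x$ only. We then put $e_i=x_i\pa_{x_i}$ and $\fd=\langle e_1,\dots,e_n\rangle$. We number the $x_i$ so that $\lambda_1,\dots,\lambda_p$ are independent. Thus $\fd=\fs\oplus\fc$ with $\fc=\langle e_{p+1},\dots,e_n\rangle$. The linear Poisson structure of $\C^p\ltimes\C^n$ is
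$$\cL=\sum_{k=1}^pS_k\wedge\pa_{y_k}.$$
In \cite{S2}, $P$ has linear part $\cL$, and the hypotheses (H) require
$$\lambda_i\ne\lambda_j\ \ (i\neq j),\qquad\lambda_i\ne0,\qquad\lambda_i+\lambda_j\ne0,\qquad\lambda_i+\lambda_j\ne\lambda_k,\qquad\{y_k,y_l\}=0.$$
{\bf None of these is assumed below.}

Call a $q$-vector field {\bf vertical} if it involves no $\pa_{y_k}$. It can then be written uniquely as
\begin{equation}\label{multi}
T=\sum_{m\in\Z^n}x^m\tau_m(y),\qquad\tau_m(y)\in\textstyle\bigwedge^q\fd .
\end{equation}
The exponents that occur satisfy $m_i\ge-1$, and $e_i$ divides $\tau_m$ when $m_i=-1$. The field $T$ is invariant exactly when they all satisfy $(m,\lambda)=0$. In that case
$$[\cL,T]=\pm\delta T,\qquad\text{where}\quad\delta T=\sum_kS_k\wedge\frac{\pa T}{\pa y_k}.$$
Replacing $S_k$ by $dy_k$ identifies $(\C\{y\}\otimes\bigwedge\fd,\delta)$ with the de Rham complex of $(\C^p,0)$ tensored with $\bigwedge\fc$. Hence, by the Poincar\'e lemma,
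\begin{equation}\label{poinc}
\delta\tau=0\quad\Longrightarrow\quad\tau=\delta v+\tau^0\ \text{ with $\tau^0\in\textstyle\bigwedge\fc$ constant.}
\end{equation}

For a weight $\gamma\ne0$, choose an index $k(\gamma)$ with $|\gamma_{k(\gamma)}|=|\gamma|$.

\begin{lemm}\label{divide}
If $\fs$ is Diophantine and $T^1,\dots,T^p$ are holomorphic functions or $1$-forms, then $\sum_{\gamma\ne0}T_\gamma^{k(\gamma)}/\gamma_{k(\gamma)}$ converges near $0$.
\end{lemm}
\begin{proof}
A monomial with coefficient of degree $q$ has weight $(Q,\lambda)$ with $|Q|\le q+1$. Write this weight as $(Q+E_1,\lambda)-\lambda_1$, where $E_1=(1,0,\dots,0)$. Since $\omega_j\ge c^{2^j}$ for some $c>0$, the inverses of the non-zero weights grow at most exponentially in $q$.
\end{proof}

\begin{lemm}\label{span}
Let $Y$ be a holomorphic (resp. formal) vector field with $Y\wedge S_1\wedge\dots\wedge S_p=0$. Suppose that $Y$ is invariant, or that $Y$ is tangent to $\{z_i=0\}$ whenever $z_i\pa_{z_i}\in\fs$. Then $Y$ is a combination of the $S_k$ with holomorphic (resp. formal) coefficients.
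\end{lemm}
\begin{proof}
Write $Y=\sum_{m\in\Z^N}z^mv_m$ with $v_m$ diagonal. The first hypothesis says that $v_m\in\fs$. If $v_m\ne0$ and $m_i=-1$, then $v_m$ is a multiple of $z_i\pa_{z_i}$, so $z_i\pa_{z_i}\in\fs$. But then $Y$ neither commutes with this field nor is tangent to $\{z_i=0\}$. So only exponents $m\in\N^N$ occur.
\end{proof}

The last of the hypotheses (H) turns out to follow from complete integrability.

\begin{lemm}\label{commute}
Let $h_1,\dots,h_p$ satisfy $X_{h_k}=\sum_la_{k,l}S_l$ with $a(0)=\mathrm{Id}$. Then $\{h_k,h_l\}=0$, and the $h_k$ are invariant.
\end{lemm}
\begin{proof}
Put $\phi_{k,l}=\{h_k,h_l\}=\sum_ja_{l,j}S_j(h_k)$. The field $X_{\phi_{k,l}}=\pm[X_{h_k},X_{h_l}]$ lies in $\sum\cO S_j$ and has no linear part. It therefore equals $\sum_jc_{k,l}^jX_{h_j}$ with $c^j_{k,l}(0)=0$, and
$$X_{h_i}(\phi_{k,l})=-X_{\phi_{k,l}}(h_i)=-\sum_jc_{k,l}^j\phi_{i,j}.$$
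Suppose that the least order $d$ of the $\phi_{k,l}$ is finite, and denote homogeneous parts by superscripts. The identity above gives $S_i(\phi_{k,l}^{(d)})=0$, while $\phi_{k,l}^{(d)}=S_l(h_k^{(d)})$. Since $S_l$ is semisimple, all $\phi_{k,l}^{(d)}$ vanish, a contradiction. So $\phi_{k,l}=0$, and hence $S_j(h_k)=0$.
\end{proof}

\section{Main results}

\begin{theo}\label{A}
Let $P$ be a holomorphic Poisson structure vanishing at $0\in\C^N$, and let $\fs$ be Diophantine. Suppose that $\fs\subset\hat\Phi_*\hF_P$ for some formal diffeomorphism $\hat\Phi$ tangent to the identity. Then there is a holomorphic diffeomorphism $\Phi$, tangent to the identity, such that
$$\Phi_*P=\sum_{i<j}\ \sum_{(Q,\lambda)=\lambda_i+\lambda_j}P_{i,j,Q}\,z^Q\,\pa_{z_i}\wedge\pa_{z_j}\qquad\text{and}\qquad\fs\subset\cF_{\Phi_*P}.$$
\end{theo}

The hypothesis says that, in some formal coordinates, each $S_k$ is a combination of Hamiltonian fields with formal coefficients. It holds under the assumptions of \cite[Th\'eor\`eme 3.1]{S2}. It also holds when $P$ is only known to be \emph{formally} conjugate to the normal form of that theorem. With the integrability assumption of \cite{S2} we get more.

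\begin{theo}\label{B}
Let $P$ be a holomorphic Poisson structure vanishing at $0\in\C^n\times\C^p$, and let $\fs\subset\fd$ be Diophantine. Suppose that the fields $X_{y_k}$ have linear parts $S_k$ and are formally completely integrable. Then there is a holomorphic diffeomorphism $\Phi$, tangent to the identity, such that
\begin{equation}\label{nf}
\Phi_*P=\sum_{k=1}^pS_k\wedge\pa_{y_k}+\sum_{1\le i<j\le n}\ \sum_{(Q,\lambda)=\lambda_i+\lambda_j}g_{i,j,Q}(y)\,x^Q\,\pa_{x_i}\wedge\pa_{x_j}.
\end{equation}
Suppose in addition that
\begin{equation}\label{star}
\text{the sums }\textstyle\sum_{i\in I}\lambda_i,\text{ for }I\subset\{1,\dots,n\}\text{ with }0\le|I|\le2,\text{ are pairwise distinct.}
\end{equation}
Then the coefficient of $x_ix_j\pa_{x_i}\wedge\pa_{x_j}$, $i<j$, can be made constant, and zero for $i\le p$.
\end{theo}

In \cite{S2} the first sum of \eqref{nf} is $\sum\tilde a_{k,l}S_l\wedge\pa_{y_k}$, with invariant functions $\tilde a_{k,l}$. So these functions can always be removed, and the $S_k$ themselves become Hamiltonian.

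\begin{rem}
Under (H), condition \eqref{star} only excludes relations $\lambda_i+\lambda_j=\lambda_k+\lambda_l$ with four distinct indices. It is not stated in \cite{S2} (we refer to the arXiv version), but the constancy of the quadratic coefficients asserted there fails without it: see Example \ref{four}.
\end{rem}

One would like to obtain \eqref{nf} from the sole assumption that $P$ has this form in formal coordinates. This is false, even under (H), by Example \ref{nomoment}. So the two theorems cannot be merged. However, formal data do determine the holomorphic class of the following structures.

\begin{defi}
Let $\ft\subset\fd$ be any subspace, and let $W_1,\dots,W_{2r}$ be a basis of $W=\ft\oplus\langle\pa_{y_1},\dots,\pa_{y_p}\rangle$. A holomorphic or formal Poisson structure is {\bf of type $W$} if it equals $\frac12\sum\pi_{a,b}W_a\wedge W_b$, where $\pi$ is a skew-symmetric matrix of series and $\pi(0)$ is invertible.
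\end{defi}

For example, $\cL$ is of type $W$ with $\ft=\fs$. So is $\cL+\sum_{k<l}\phi_{k,l}(x)\,\pa_{y_k}\wedge\pa_{y_l}$ for any invariant functions $\phi_{k,l}$.

\begin{theo}\label{C}
Let $\ft$ be Diophantine, and let $P$ be a holomorphic Poisson structure formally equivalent to a formal structure of type $W$.
\begin{enumerate}
\item[(a)] $P$ is holomorphically equivalent to a structure of type $W$ with $\pi^{-1}=\Omega_0+\phi(x)$. Here $\Omega_0\in\bigwedge^2W^*$ is constant, and $\phi$ is a $\ft$-invariant function with values in $\bigwedge^2\ft^*$.
\item[(b)] Every holomorphic Poisson structure formally equivalent to $P$ is holomorphically equivalent to $P$.
\end{enumerate}
\end{theo}

\begin{coro}\label{lin}
If $\fs$ is Diophantine, every formally linearizable holomorphic Poisson structure with linear part $\cL$ is holomorphically linearizable.
\end{coro}

\begin{coro}\label{quad}
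Let $P$ be holomorphic and formally equivalent to $\cL+C$, where $C=\sum_{p<i<j}c_{i,j}\,e_i\wedge e_j$ has constant coefficients. If $\fs\oplus\operatorname{im}C$ is Diophantine, then $P$ is holomorphically equivalent to $\cL+C$. When $n\ge p+2$, this condition holds for {\bf every} $\fs$ and almost every $C$.
\end{coro}

The structure $\cL+C$ is the non-resonant normal form of \cite{DZ} and \cite[Corollaire 3.1]{S2}, where $\fs$ is required to be Diophantine. For $n\ge p+2$ and almost every quadratic term, no arithmetic condition on the linear part is needed.

\begin{coro}\label{rank}
Let $P$ satisfy the hypotheses of the first part of Theorem \ref{B}, and have linear part $\cL$ and rank $2p$. If $\fs$ contains no field $e_i-e_j$ with $i\ne j$, then $P$ is holomorphically linearizable.
\end{coro}

\begin{rem}
This sharpens \cite[Th\'eor\`eme 3.2]{S2}. That theorem assumes $n>p+1$, and its proof uses that all $p\times p$ minors of $(\lambda_{k,i})$ are non-zero. Together these imply our condition on $\fs$, which cannot be dropped (Example \ref{rankex}).
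\end{rem}

\section{Normal form of an involutive module of vector fields}

\begin{prop}\label{F}
Let $\cF\subset\cX$ be an involutive submodule and let $\fs$ be Diophantine. Suppose that $\fs\subset\hat\Phi_*\hF$ for a formal diffeomorphism $\hat\Phi$ tangent to the identity. Then $\fs\subset\Phi_*\cF$ for a holomorphic diffeomorphism $\Phi$, which can be chosen to agree with $\hat\Phi$ to any given order.
\end{prop}

\subsection{Division}

Order the monomials $z^Q\pa_{z_i}$ by $|Q|$, then lexicographically in $Q$, then by $i$. The \emph{initial monomial} of a non-zero field is its least monomial. Let $\cH\subset\hX$ be a submodule and $\mathrm{In}(\cH)$ the set of initial monomials of its elements. By Dickson's lemma, $\mathrm{In}(\cH)$ consists of the monomial multiples of finitely many monomials $M_a$. Choose $Y_a\in\cH$ equal to $M_a$ plus greater monomials. Let $\mathcal R$ be the space of formal fields having no monomial in $\mathrm{In}(\cH)$.

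For $\sigma,\tau\in(0,\infty)^N$ and $r>0$, put
$$\Big\|\sum f_Qz^Q\Big\|_r=\sum|f_Q|\,\sigma^Qr^{|Q|},\qquad\Big\|\sum Z_i\pa_{z_i}\Big\|_r=\sum\tau_i\|Z_i\|_r.$$

\begin{lemm}\label{division}
We have $\hX=\cH\oplus\mathcal R$, and the projection $\rho_\cH$ onto $\mathcal R$ does not lower the order. If $\|Y_a-M_a\|_r\le\|M_a\|_r$ for all $a$, then $\|\rho_\cH Z\|_r\le\|Z\|_r$ for all $Z$.
\end{lemm}
\begin{proof}
Clearly $\cH\cap\mathcal R=0$. For each monomial of $\mathrm{In}(\cH)$ fix one expression $z^QM_a$. Let $\mathcal T$ be the continuous linear map that sends it to $z^Q(M_a-Y_a)$ and fixes the other monomials. Then $\mathcal TZ-Z\in\cH$, and $\mathcal T$ does not lower the order. The least monomial of $\mathcal T^qZ$ lying in $\mathrm{In}(\cH)$ increases strictly with $q$. So $\mathcal T^qZ$ converges $\mathfrak m$-adically to an element of $\mathcal R$ congruent to $Z$ modulo $\cH$. Under the last hypothesis, $\mathcal T$ does not increase $\|\cdot\|_r$.
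\end{proof}

A diffeomorphism tangent to the identity preserves the lowest homogeneous part of each field. So it changes neither $\mathrm{In}(\cH)$ nor $\mathcal R$.

\subsection{The formal step}

For $m\ge2$, say that $\hF$ is {\bf $m$-normalized} if $\hF=e^V\cH$, where $V\in\hX^m$ and $\cH$ is an involutive module containing $\fs$.

\begin{lemm}\label{step}
Let $\hF$ be $m$-normalized. There is a polynomial field $U$, with degrees between $m$ and $2m-2$ and with no invariant monomial, such that $e^{-U}\hF$ is $(2m-1)$-normalized and
\begin{equation}\label{homol}
[S_k,U]\equiv\rho_{\hF}(S_k)\mod\hX^{2m-1},\qquad1\le k\le p.
\end{equation}
\end{lemm}
\begin{proof}
Congruences are modulo $\hX^{2m-1}$, which contains $[\hX^m,\hX^m]$. If $Z\in\hX^m$, then $Z'=Z-\rho_\cH Z$ lies in $\cH\cap\hX^m$, and $Z'\equiv e^VZ'\in\hF$. Hence $\rho_{\hF}Z\equiv\rho_\cH Z$. Next, $\hF$ contains $e^VS_k\equiv S_k-[S_k,V]$. Therefore
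$$\rho_{\hF}(S_k)\equiv\rho_{\hF}[S_k,V]\equiv\rho_\cH[S_k,V]=[S_k,\rho_\cH V].$$
The last equality holds because $[S_k,\cdot]$ preserves both $\cH$ and $\mathcal R$.

Let $U$ be the sum of the non-invariant terms of $\rho_\cH V$ of degree at most $2m-2$. Then \eqref{homol} holds, and $V\equiv U+V_0+H$ with $V_0\in\hX^m$ invariant and $H\in\cH\cap\hX^m$. By the Campbell--Hausdorff formula, $e^{-U}e^V=e^{V'}e^{V_0}e^H$ with $V'\in\hX^{2m-1}$. Now $e^H\cH=\cH$ because $\cH$ is involutive and closed, and $\cH'=e^{V_0}\cH$ still contains $\fs$. Thus $e^{-U}\hF=e^{V'}\cH'$.
\end{proof}

Equation \eqref{homol} determines $U$ from $\hF$ alone. The formal field $V$ will therefore never have to be estimated.

\subsection{Convergence}

\begin{proof}[Proof of Proposition \ref{F}]
Choose the $Y_a$ for $\hF$ in $\cF$, which is possible because $\cF$ is dense in $\hF$. Let $Y_a^0$ be the lowest homogeneous part of $Y_a$, and let $d$ be the greatest degree of the $M_a$. Take $\tau_i=\epsilon^i$ and $\sigma_l=\epsilon^{L^{N+1-l}}$. For $L$ large and then $\epsilon$ small, the definition of the order gives
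$$\|Y_a^0-M_a\|_1\le\tfrac14\|M_a\|_1.$$
The norms are now fixed.

For a function or a vector field $Y$ and $r'<r$, we have $\|L_UY\|_{r'}\le c\,\|U\|_r\|Y\|_r/(r-r')$, where $c$ depends only on $\sigma$ and $\tau$. Cutting $[r',r]$ into $q$ equal parts gives $\|L_U^qY\|_{r'}/q!\le\big(ec\|U\|_r/(r-r')\big)^q\|Y\|_r$. Hence, with $K=2ec$,
\begin{equation}\label{lie}
\frac{K\|U\|_r}{r-r'}\le\eta\le1\quad\Longrightarrow\quad\|e^{-U}Y-Y\|_{r'}\le\eta\,\|Y\|_r.
\end{equation}
Put
$$C_0=\sum_k\|S_k\|_1,\qquad\eta_j=2KC_04^{-j},\qquad\theta_j=(8^{-j}\omega_{j+1})^{2^{-j}}.$$
Since $\fs$ is Diophantine, every large $j_0$ satisfies
$$\prod_{j\ge j_0}(1-2^{-j})\theta_j\ge\frac12,\qquad2^{d+1}\sum_{j\ge j_0}\eta_j\le\frac12.$$
Fix such a $j_0$. Define radii $r_j\in[\frac12,1]$ by $r_{j_0}=1$ and $r_{j+1}=(1-2^{-j})\theta_jr_j$.

Transform $\cF$ and the $Y_a$ by the Taylor polynomial of degree $2^{j_0}$ of $\hat\Phi$. Then $\hF$ is $(2^{j_0}+1)$-normalized, and the $Y_a^0$ are unchanged. After a homothety, undone at the end, and multiplication of the $Y_a$ by constants, we also have $\|Y_a-M_a\|_1\le\frac12\|M_a\|_1$.

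Starting from $\hF_{j_0}=\hF$ and $Y_{a,j_0}=Y_a$, apply Lemma \ref{step} repeatedly, with $m=2^j+1$. This gives fields $U_j$, modules $\hF_{j+1}=e^{-U_j}\hF_j$ and elements $Y_{a,j+1}=e^{-U_j}Y_{a,j}$. We claim that
$$\varepsilon_j:=\max_a\frac{\|Y_{a,j}-M_a\|_{r_j}}{\|M_a\|_{r_j}}\le\frac12+2^{d+1}\sum_{j_0\le i<j}\eta_i\le1.$$
Assume this for $j$. Lemma \ref{division} and \eqref{homol} give $\|U_j\|_{r_j}\le C_0/\omega_{j+1}$. As $U_j$ has order greater than $2^j$, it follows that $\|U_j\|_{\theta_jr_j}\le C_08^{-j}$. Also $\theta_jr_j-r_{j+1}\ge2^{-j-1}$. So \eqref{lie} yields
\begin{equation}\label{onestep}
\|e^{-U_j}Y-Y\|_{r_{j+1}}\le\eta_j\|Y\|_{r_j}.
\end{equation}
We have $\|Y_{a,j}\|_{r_j}\le2\|M_a\|_{r_j}\le2^{d+1}\|M_a\|_{r_{j+1}}$, and $\|Y_{a,j}-M_a\|_r/\|M_a\|_r$ is non-decreasing in $r$. Therefore $\varepsilon_{j+1}\le\varepsilon_j+2^{d+1}\eta_j$, which proves the claim.

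The products $e^{-U_j}\cdots e^{-U_{j_0}}$ converge formally to the pull-back by a formal diffeomorphism $\Psi=\mathrm{id}+O(|z|^{2^{j_0}+1})$. By \eqref{onestep},
$$\|\Psi^*z_i\|_{1/2}\le\|z_i\|_1\prod_{j\ge j_0}(1+\eta_j)<\infty,$$
so $\Psi$ is holomorphic. The module $\Psi^*\hF$ is $m$-normalized for every $m$, so $S_k\in\Psi^*\hF+\hX^m$ for every $m$. Hence $S_k\in\Psi^*\hF\cap\cX=\Psi^*\cF$. Finally, $j_0$ can be taken as large as we wish.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

By Proposition \ref{F} we may assume that $\fs\subset\cF_P$. Write $S_k=P^\sharp\alpha_k$ with holomorphic $1$-forms $\alpha_k$. By Lemma \ref{divide}, the form
\begin{equation}\label{beta}
\beta=\sum_{\gamma\ne0}\frac{(\alpha_{k(\gamma)})_\gamma}{\gamma_{k(\gamma)}}
\end{equation}
is holomorphic.

\begin{lemm}
On the leaves of $P$, the form $\Omega-d\beta$ is preserved by every $S_k$.
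\end{lemm}
\begin{proof}
The module $\hF_P$ is closed and stable under each $[S_k,\cdot]$, so it contains the weight components of its elements. Those of an element of $\cF_P$ converge. It follows that $\cF_P$ is generated by fields having a weight. Let $Y,Y'$ be two such fields, $\mu$ the sum of their weights, and $f=\Omega(Y,Y')\in\cO$.

On the leaves $\iota_{S_k}\Omega=\alpha_k$, so $L_{S_k}\Omega=d\alpha_k$. Evaluating on $Y,Y'$ gives $S_k(f)-\mu_kf=d\alpha_k(Y,Y')$. The component of weight $\mu+\gamma$ of this identity is
$$\gamma_k\,f_{\mu+\gamma}=d(\alpha_k)_\gamma(Y,Y').$$
Take $k=k(\gamma)$, divide by $\gamma_k$ and sum over $\gamma\neq0$. We get $(\Omega-d\beta)(Y,Y')=f_\mu$. This function has weight $\mu$, which is the assertion.
\end{proof}

For $0\le t\le1$ define $P_t$ by
$$P_t^\sharp=P^\sharp\big(1-t\,(d\beta)^\flat P^\sharp\big)^{-1},\qquad(d\beta)^\flat Y=\iota_Yd\beta.$$
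Since $P(0)=0$, the $P_t$ are holomorphic on a common neighborhood of $0$ and have the same linear part as $P$. The image of $P_t^\sharp$ is $\cF_P$, and $P_t$ induces on the leaves the closed form $\Omega_t=\Omega-t\,d\beta$. So $P_t$ is a Poisson structure, and $P_1$ is invariant by the lemma.

The field $Z_t=P_t^\sharp\beta$ vanishes at $0$, so its flow $\varphi_t$ is defined near $0$ for $0\le t\le1$. This flow preserves the leaves, and on them
$$\frac d{dt}\varphi_t^*\Omega_t=\varphi_t^*(d\iota_{Z_t}\Omega_t-d\beta)=0.$$
Hence $(\varphi_1)_*P=P_1$.

It remains to see that $\varphi_1$ is tangent to the identity. Let $\Pi$ be the linear part of $P$. Then $S_k=\Pi^\sharp\alpha_k(0)$ is Hamiltonian for $\Pi$, so $\Pi$ is invariant and $\Pi^\sharp$ preserves weights. It therefore kills the components of non-zero weight of $\alpha_k(0)$. So the linear part $\Pi^\sharp\beta(0)$ of $Z_t$ is zero. \qed

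\section{Proof of Theorem \ref{B}}

The completion of $\cE=\sum\cO X_{y_k}$ is formally conjugate to $\sum\hO S_k$. So $\cE$ is involutive and Proposition \ref{F} applies to it. In the new coordinates the old $y_k$ are functions $h_k=y_k+O(|z|^2)$, and $S_k=\sum_lb_{k,l}X_{h_l}$. Comparing linear parts gives $b(0)=\mathrm{Id}$. By Lemma \ref{commute} the $h_k$ are invariant, so we can take them as the coordinates $y_k$ without changing the $S_k$.

Now apply Section \ref{proofA} with $\alpha_k=\sum_lb_{k,l}\,dy_l$. The form \eqref{beta} is $\beta=\sum\beta_l\,dy_l$, and
$$\iota_{S_k}(\Omega-d\beta)=\sum_l\big(b_{k,l}-S_k(\beta_l)\big)\,dy_l.$$
The matrix on the right is the identity at $0$. Replacing $P$ by $P_1$, we may therefore assume that $P$ is invariant and that $X_{y_k}=\sum a_{k,l}S_l$ with $a(0)=\mathrm{Id}$. The $X_{y_k}$ form a basis of $\cE=\sum\cO S_k$.

Let $\mathcal B$ be the algebra of invariant germs $f$ such that $X_f\in\cE$. Define derivations $D_j:\mathcal B\to\cO$ by $X_f=\sum_jD_j(f)X_{y_j}$. Then $y_k\in\mathcal B$, and $(D_jy_k)$ is the identity matrix.

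\begin{lemm}\label{ham}
Let $Z=\sum b_jX_{y_j}$ be an invariant holomorphic field that preserves $P$. Then $Z=X_H$ for some $H\in\mathcal B$ with $H=\sum b_j(0)y_j+O(|z|^2)$.
\end{lemm}
\begin{proof}
The $b_j$ are invariant, and $L_ZP=0$ reads $\sum X_{b_j}\wedge X_{y_j}=0$. By Cartan's lemma, at generic points $X_{b_j}=\sum_ig_{i,j}X_{y_i}$ with $g$ symmetric. Lemma \ref{span} then shows that
$$b_j\in\mathcal B,\qquad D_ib_j=D_jb_i.$$
Applied to $X_f$ for $f\in\mathcal B$, the same argument shows that the $D_j$ preserve $\mathcal B$ and commute. Put
$$H=\sum_{\nu\in\N^p}\frac{(-y)^\nu}{\nu!\,(|\nu|+1)}\sum_jy_j\,D^\nu b_j.$$

We check convergence. For $f\in\mathcal B$ and $i\le p$,
$$\frac{\{x_i,f\}}{x_i}=\sum_jD_j(f)\sum_la_{j,l}\lambda_{l,i},$$
and the $p\times p$ matrix on the right is invertible near $0$. Let $|\cdot|_r$ be the sup norm on the polydisc of radius $r$, and let $r_0$ be small. Cauchy's inequality and the maximum principle give $|D_jf|_{r'}\le c\,|f|_r/(r-r')$ for $r_0\le r'<r\le2r_0$. Hence $|D^\nu b_j|_{r_0}\le c_1^{|\nu|+1}\nu!$, and the series converges uniformly near $0$.

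We may therefore compute $X_H$ term by term, and $H\in\mathcal B$. Fix $i$ and put $u_q=\sum_{|\nu|=q}(-y)^\nu D^\nu b_i/\nu!$. Differentiating in turn the factors $y_j$, $D^\nu b_j$ and $(-y)^\nu$, and using $D_ib_j=D_jb_i$, we find
$$D_iH=\sum_{q\ge0}\frac{u_q}{q+1}-\sum_{q\ge1}u_q+\sum_{q\ge1}\frac{q\,u_q}{q+1}=u_0=b_i.$$
Thus $X_H=Z$.
\end{proof}

Apply the lemma to $Z=S_k$. We get invariant functions $H_k=y_k+O(|z|^2)$ with $X_{H_k}=S_k$. In the coordinates $(x,H)$ we have $P=\cL+\tilde P$ with $\tilde P$ vertical and invariant. This is \eqref{nf}.

The Jacobi identity now reads
\begin{equation}\label{jac}
2\,\delta\tilde P=\pm[\tilde P,\tilde P].
\end{equation}
Expand $\tilde P=\sum x^m\tau_m(y)$ as in \eqref{multi}, and assume \eqref{star}. If $m$ and $-m$ both occur, then $m$ has at most two entries $1$, at most two entries $-1$, and its other entries are zero. Since $(m,\lambda)=0$, condition \eqref{star} forces $m=0$. As $[\tau_0,\tau_0]=0$, the part of exponent $0$ of \eqref{jac} is $\delta\tau_0=0$.

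By \eqref{poinc}, $\tau_0=\delta v+C$, where $C\in\bigwedge^2\fc$ is constant and $v=\sum v_i(y)e_i$. We may take $v(0)=0$. In the coordinates $(e^{-v_i(y)}x_i,\,y)$ the form \eqref{nf} is preserved, and $\tau_0$ is replaced by $\tau_0-\delta v=C$. \qed

\section{Proof of Theorem \ref{C} and of the corollaries}

In the proof of the theorem, weights and invariance refer to a basis $T_1,\dots,T_q$ of $\ft$.

\begin{lemm}\label{typeW}
Let $P$ be holomorphic and $\hat\Phi_*P$ of type $W$. There is a holomorphic diffeomorphism $\Phi$, with the same $2$-jet as $\hat\Phi$, such that $\Phi_*P$ is of type $W$.
\end{lemm}
\begin{proof}
We may assume that $\hat\Phi=\mathrm{id}+O(|z|^3)$. Let $\Delta$ be the greatest common divisor of the coefficients of $P^{\wedge r}$, and put
$$\cG=\{Y\in\cX\ :\ Y\wedge P^{\wedge r}=0,\ \ Y(\Delta)\in\Delta\cO\}.$$
Completion preserves the height of ideals, so $\Delta$ is still the greatest common divisor in $\hO$. Since $\cG$ is the kernel of an $\cO$-linear map, $\hG$ is defined by the same conditions in $\hX$.

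For a structure of type $W$, the $r$-th power is a unit times $W_1\wedge\dots\wedge W_{2r}$, and $\Delta$ is the product of the $x_i$ with $e_i\in\ft$. By Lemma \ref{span}, the formal module attached to it is $\hO W$. Thus $\hat\Phi_*\hG=\hO W$. In particular $\cG$ is involutive and $\hG\cap\hX^2\subset\mathfrak m\hG$.

By Proposition \ref{F}, after a holomorphic change $\mathrm{id}+O(|z|^3)$ we have $\ft\subset\cG$. The module $\cG$ also contains fields $A_k=\pa_{y_k}+O(|z|^2)$. Replace them by their invariant parts, which lie in $\cG$, and then multiply by the inverse of the invariant matrix $(A_k(y_l))$. The $A_k$ are now invariant, and $(A_k(y_l))$ is the identity. By Nakayama's lemma, the $T_i$ and the $A_k$ form a basis of $\cG$. The map
$$\Psi(x,y)=\exp(y_1A_1)\circ\dots\circ\exp(y_pA_p)\,(x,0)$$
is $\mathrm{id}+O(|z|^3)$, and it preserves the $y_k$ and the $T_i$. So $\Psi^*A_k=\pa_{y_k}+B_k$ with $B_k$ vertical and invariant.

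For generic $x$, the map $\Psi(x,\cdot)$ takes its values in a leaf of $\cG$. Hence $\pa_{y_k}$, and with it $B_k$, is generically tangent to $\Psi^*\cG$. Being vertical, $B_k$ satisfies $B_k\wedge T_1\wedge\dots\wedge T_q=0$. By Lemma \ref{span}, $B_k\in\cO\ft$, and so $\Psi^*\cG=\cO W$.

Since $P$ is a non-degenerate element of $\bigwedge^2\hG$, we get $\Psi^*P=\frac12\sum\pi_{a,b}W_a\wedge W_b$ with $\pi$ formal and $\pi(0)$ invertible. The $\pi_{a,b}$ converge because $\Psi^*P$ does.
\end{proof}

Consider the complex $\cO\otimes\bigwedge W^*$ with differential $d_W=\sum_aW_a^*\wedge W_a(\cdot)$. Poisson structures of type $W$ correspond to closed $2$-forms $\Omega=\pi^{-1}$ of this complex with $\Omega(0)$ invertible. Let $[\Omega]$ be the invariant part of the restriction of $\Omega|_{y=0}$ to $\bigwedge^2\ft$. Since $d_W\beta(T_i,T_j)=T_i(\beta(T_j))-T_j(\beta(T_i))$, we have $[d_W\beta]=0$, even for formal $\beta$.

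\begin{lemm}\label{moser}
Two holomorphic structures of type $W$ with $\Omega(0)=\Omega'(0)$ and $[\Omega]=[\Omega']$ are holomorphically equivalent.
\end{lemm}
\begin{proof}
By the Poincar\'e lemma in $y$, the form $\Omega'-\Omega$ is cohomologous to its restriction $\Xi$ to $y=0$ and $\bigwedge^2\ft$. The invariant part of $\Xi$ is zero, and Cartan's formula gives $\gamma_k\Xi_\gamma=d_W\iota_{T_k}\Xi_\gamma$. By Lemma \ref{divide}, $\Omega'-\Omega=d_W\beta$ with $\beta$ holomorphic. Constant forms are closed, so we may take $\beta(0)=0$.

The forms $\Omega_t=\Omega+t\,d_W\beta$, $0\le t\le 1$, are invertible near $0$. The field $Z_t\in\cO W$ defined by $\iota_{Z_t}\Omega_t=-\beta$ vanishes at $0$, and its time-one flow pulls $\Omega'$ back to $\Omega$.
\end{proof}

We also need the equivariant Artin theorem of Bierstone and Milman \cite{BM}. \emph{Let a complex reductive group act linearly on the variables $x$ and $w$, and let $F(x,w)=0$ be a system of convergent equations. Then every equivariant formal solution $w=\hat\psi(x)$ with $\hat\psi(0)=0$ agrees to any given order with an equivariant convergent solution.}

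\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{typeW} we may assume that $P$ is of type $W$, with form $\Omega$. Part (a) is Lemma \ref{moser} applied to the closed form $\Omega'=\Omega(0)+[\Omega]-[\Omega](0)$.

Let $P'$ be holomorphic and formally equivalent to $P$. By Lemma \ref{typeW} again, we may assume that $P'$ is of type $W$, with form $\Omega'$, and that $P'=e^VP$ with $V\in\hX^3$. The module $\hG$ is $\hO W$ for both structures. So $e^V$ preserves $\hO W$, and so does its logarithm $[V,\cdot]$.

Let $V'$ be the vertical part of $V$. Bracketing with the $\pa_{y_k}$ shows that $V'-V'|_{y=0}\in\hO\ft$. Bracketing with the $T_i$ shows that the components of non-zero weight of $V'|_{y=0}$ lie in $\hO\ft$. Hence $V=V_0+H$, where $V_0\in\hX^3$ is an invariant field in the variables $x$ alone and $H\in\hO W\cap\hX^3$. The latter space is a closed Lie algebra normalized by $V_0$. So $e^V=e^{H'}e^{V_0}$ for some $H'$ in it.

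The operator $e^{V_0}$ is the pull-back by an equivariant map $(\hat\psi(x),y)$, and it fixes every $W_a$. By Cartan's formula, $e^{H'}$ changes a closed form by an exact form that vanishes at $0$. Therefore
$$\Omega'(0)=\Omega(0),\qquad[\Omega']=[\Omega]\circ\hat\psi.$$
Apply the theorem of Bierstone and Milman to the last equation and to the Zariski closure of $\exp\ft$, which is a torus. We get a convergent equivariant solution $\psi$ tangent to the identity. The pull-back of $P$ by $(\psi(x),y)$ is then equivalent to $P'$ by Lemma \ref{moser}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{lin} and \ref{quad}]
The structure $\cL+C$ is of type $W$ with $\ft=\fs\oplus\operatorname{im}C$. So Theorem \ref{C}(b) gives everything but the last assertion.

If $n-p$ is even, a generic $C$ has $\ft=\fd$, and the weights are integer vectors. If $n-p\ge3$ is odd, a generic $C$ has $\ft=\ker\kappa$, where $[\kappa]$ lies in the projective space of $\fs^\perp\subset\fd^*=\C^n$. The map $C\mapsto[\kappa]$ is $GL(\fc)$-equivariant, hence a submersion. For $m\in\Z^n\setminus\{0\}$, the size of the weight of $x^m$ is comparable to $\operatorname{dist}(m,\C\kappa)$. The set of $[\kappa]$ for which this distance is less than $|m|^{-n}$ has diameter $O(|m|^{-n})$, and so has measure $O(|m|^{-2n})$. By the Borel--Cantelli lemma, $\ft$ is Diophantine for almost every $C$.
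\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
By Theorem \ref{B}, we may assume that $P=\cL+\tilde P$ with $\tilde P$ vertical and invariant. By Corollary \ref{lin}, it is enough to remove $\tilde P$ formally. Let $T=\sum x^m\tau_m(y)$ be its lowest homogeneous part, of degree $d\ge2$. Equation \eqref{jac} gives $\delta\tau_m=0$. The terms of $P^{\wedge(p+1)}=0$ that contain all the $\pa_{y_k}$ give $\tau_m\wedge S_1\wedge\dots\wedge S_p=0$. Recall that $m$, seen as a linear form on $\fd$, vanishes on $\fs$. There are three cases.
\begin{itemize}
\item If $m\in\N^n$, the constant $\tau^0$ in \eqref{poinc} must be zero, so $\tau_m=\delta v$.
\item If $m_i=-1$ for exactly one $i$, then $e_i\notin\fs$. So $\tau_m=w\wedge e_i$ with $w(y)\in\fs$ and $\delta w=0$. Hence $\tau_m=\delta(f(y)e_i)$ for some function $f$.
\item If $m_i=m_j=-1$, then $\tau_m$ is a multiple of $e_i\wedge e_j$. If it were non-zero, $\fs$ would contain a non-zero field $ae_i+be_j$, necessarily with $a+b=0$. This is excluded.
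\end{itemize}
So $T=\delta V$, where $V$ is a vertical invariant polynomial field, homogeneous of degree $d$. The time-one flow of $\pm V$ preserves the $y_k$ and the $S_k$, hence the form \eqref{nf}, and it removes $T$. Induction on $d$ finishes the proof.
\end{proof}

\section{Examples}

\begin{ex}
\emph{Neither hypothesis of Theorem \ref{A} can be omitted.} Let $P=X\wedge\pa_y$, where $X$ is a field on $\C^2$ with linear part $S=e_1-\alpha e_2$, $\alpha>0$. Suppose that $P$ has a holomorphic normal form. In the new coordinates, the restriction of $X_y$ to $\{y=0\}$ is invariant. This surface is transverse to the old $\pa_y$, so the foliation of $X$ is holomorphically normalizable.

For every irrational $\alpha$ violating Bruno's condition, there is an $X$ for which this fails \cite{PY}, although $X$ is formally linearizable. There are also such fields for rational $\alpha$ \cite{MR}, where $\fs$ is Diophantine. So the Diophantine condition is sharp for $n=2$, $p=1$. We do not claim that it is necessary for every $\fs$.
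\end{ex}

\begin{ex}\label{nomoment}
\emph{A formal normal form \eqref{nf} does not imply a holomorphic one.} Take $n=4$, $p=1$ and
$$S=2e_1-3e_2+7e_3-11e_4,\qquad A=\tfrac13e_1-\tfrac\alpha{11}e_3,\qquad B=2e_1-3e_2.$$
Then (H) holds and $S$ is Diophantine. The monomials $u=x_1^3x_2^2$ and $v=x_3^{11}x_4^7$ are killed by $S$ and $B$. Choose an irrational $\alpha>0$ with $|a_j-\alpha b_j|\le1/b_j!$ for infinitely many pairs of positive integers $(a_j,b_j)$. Put
$$g=\sum_ju^{a_j}v^{b_j},\qquad\hat f=\sum_j\frac{u^{a_j}v^{b_j}}{a_j-\alpha b_j},\qquad P=(S+gB)\wedge\pa_y+A\wedge B.$$
The series $g=A(\hat f)$ converges and $\hat f$ diverges. In the formal coordinates $x$ and $\hat y=y+\hat f$, we have $P=S\wedge\pa_{\hat y}+A\wedge B$. So $P$ is a Poisson structure, of type $W=\langle S,A,B,\pa_y\rangle$. Only constants are killed by $W$. Hence the solutions of $X_H=S$ are $\hat y+\text{const}$, and none converges.

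Suppose that $P$ had a holomorphic normal form \eqref{nf}. There would be a holomorphic $h$ such that $Z=X_h$ has linear part $S$ and the flow $\varphi_t$ of $iZ$ is $2\pi$-periodic. Regard $Z\in\cO W$ as a function $\zeta$ with values in $W$. Then $\varphi_t(z)=\exp(w_t(z))z$, where $w_t=i\int_0^t\zeta\circ\varphi_s\,ds$. Off the hyperplanes $x_i=0$, the function $w_{2\pi}$ takes values in a discrete set, so it is the constant $2\pi iS$. Hence
$$F(s,t,z)=\exp\big(s\,w_t(z)+(1-s)\,itS\big)z,\qquad(s,t)\in[0,1]\times\mathbb R/2\pi\Z,$$
is a homotopy along the leaves between the flows of $iS$ and $iZ$. The function $k(z)=\iint\Omega(\pa_sF,\pa_tF)\,ds\,dt$ is holomorphic near $0$. Both flows preserve $\Omega$, so Stokes' formula gives $d_Wk=\pm2\pi i\,(\iota_Z\Omega-\iota_S\Omega)$. Then $H=h\mp k/2\pi i$ is a convergent solution of $X_H=S$, a contradiction.
\end{ex}

For the last two examples, let $P$ have linear part $\cL$. A diffeomorphism tangent to the identity then changes the quadratic part of $\{x_i,x_j\}$ only by an element of the ideal $(x_i,x_j)$, because $x_i$ divides $\cL(dx_i,\cdot)$. We take $n=4$, $p=2$ and $S_2=5e_1+8e_2+6e_3+7e_4$. In both examples (H) holds, $\fs$ is Diophantine and $X_{y_k}=S_k$.

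\begin{ex}\label{four}
\emph{Condition \eqref{star} cannot be omitted.} Let $S_1=e_1-e_2+e_3-e_4$ and
$$P=\cL+x_3x_4\,\pa_{x_1}\wedge\pa_{x_2}+g(y_1)\,x_1x_2\,\pa_{x_3}\wedge\pa_{x_4}+a(y_1)\,(e_1-e_2)\wedge(e_3+e_4-e_1-e_2).$$
The Jacobi identity reduces to $g=2a'$ and $g'=4ag$. It is satisfied by $a=\frac12(1-y_1)^{-1}$ and $g=(1-y_1)^{-2}$.

Consider a normal form as in \eqref{nf} or \cite{S2} in which the coefficients of the $e_i\wedge e_j$ are constant. In its Jacobi identity for $x_1,x_2,x_3$, the coefficient of $x_1x_2x_3$ is a product of two factors: the coefficient of $x_3x_4$ in $\{x_1,x_2\}$ and that of $x_1x_2$ in $\{x_3,x_4\}$. For a normal form of $P$ both equal $1$ at $y=0$, which is impossible.
\end{ex}

\begin{ex}\label{rankex}
\emph{The condition on $\fs$ in Corollary \ref{rank} cannot be omitted.} Let $S_1=e_1-e_2$ and $P=\cL+x_3x_4\,\pa_{x_1}\wedge\pa_{x_2}$. This is a Poisson structure of rank $4=2p$, since $S_1\wedge\pa_{x_1}\wedge\pa_{x_2}=0$. The term $x_3x_4$ cannot be removed, so $P$ is not even formally linearizable.
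\end{ex}

\end{document}
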